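\documentclass[10pt,leqno,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\tilde v}
\newcommand{\ab}{\mathbf a}
\DeclareMathOperator{\re}{Re}

\title{Global solutions and blow-up for wave-Klein-Gordon systems in two spatial dimensions with strong couplings not in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

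\begin{document}
\maketitle

\begin{abstract}
Duan and Ma proved small data global existence for two strongly coupled wave-Klein-Gordon systems in $\RR^{2+1}$ whose coupling carries two derivatives. We show that one derivative is enough. In particular, the wave equation may have an arbitrary quadratic Klein-Gordon source when the Klein-Gordon potential is a derivative of the wave. The data need not be compactly supported, and the wave data may be large. We obtain the linear decay rates and, for scalar potentials, modified scattering with an explicit phase. The last derivative cannot be removed: for $\Box u=|v|^2$, $\Box v+v=uv$, all compactly supported data with nonzero charge blow up, and for data of size $\vep$ the logarithm of the lifespan is of exact order $\vep^{-2}$.
\end{abstract}

\section{Introduction}

\subsection{Objective and main results}
Let $\Box=\del_t^2-\Delta$ in $\RR^{2+1}$. Duan and Ma \cite{DM} proved that small, regular, compactly supported data give global solutions of
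\begin{equation}\label{DM}
\left\{\begin{aligned}&\Box u=A^\alpha\del_\alpha(v^2),\\&\Box v+c^2v=B^\alpha v\del_\alpha u,\end{aligned}\right.
\qquad\text{and}\qquad
\left\{\begin{aligned}&\Box u=A^{\alpha\beta}\del_\alpha\del_\beta(v^2),\\&\Box v+c^2v=Buv.\end{aligned}\right.
\end{equation}
In both systems the Klein-Gordon potential contains two derivatives of $\Box^{-1}(v^2)$. We ask how much of this structure is needed. We rescale to $c=1$ and consider
\begin{subequations}\label{main}
\begin{align}
&\Box u=Q(v,\del v), &&\Box v+v=(B^\alpha\del_\alpha u)v;\label{maina}\\
&\Box u=\del_\alpha Q^\alpha(v,\del v), &&\Box v+v=uBv.\label{mainb}
\end{align}
\end{subequations}
Here $u$ is real, $v$ takes values in $\RR^m$, $Q$ and $Q^\alpha$ are \emph{arbitrary} quadratic forms, and $B^\alpha,B$ are symmetric matrices. All coefficients are real constants, and symmetry is automatic if $m=1$. The systems \eqref{DM} are the cases $Q=2A^\alpha v\del_\alpha v$ and $Q^\alpha=2A^{\alpha\beta}v\del_\beta v$. The simplest new case is
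\begin{equation}\label{example}
\Box u=v^2,\qquad \Box v+v=v\del_tu.
\end{equation}
We prescribe $(u,\del_tu,v,\del_tv)=(u_0,u_1,v_0,v_1)$ at $t=0$. Put $r=|x|$, $\la x\ra=(1+r^2)^{1/2}$ and $\|h\|_{X_N}=\sum_{|I|\le N}\|\la x\ra^N\del_x^Ih\|_{L^2}$.

\begin{theorem}\label{thm-main}
For each system \eqref{main} and each $M>0$ there are $\vep_0,C>0$ with the following property. If the data are smooth and
$$
\|(u_0,u_1)\|_{X_{52}}\le M,\qquad \|(v_0,v_1)\|_{X_{52}}\le\vep\le\vep_0,
$$
then the solution exists for all $t\geq0$. With $U=\del u$ for \eqref{maina} and $U=u$ for \eqref{mainb}, it satisfies
\begin{equation}\label{decay}
|v|+|\del v|\le C\vep\la t+r\ra^{-1},\qquad |U|\le C\la t+r\ra^{-1/2}\la t-r\ra^{-1/2}.
\end{equation}
\end{theorem}

For $t>r$ write $(t,x)=s\omega$, where $s=\sqrt{t^2-r^2}$ and $\omega$ lies on the unit hyperboloid $\HH$. Let $d(\omega,\omega')$ and $d\omega$ be the hyperbolic distance and area. Put $\theta=\del s=(t/s,-x/s)$, and let $G(d)=\frac1{2\pi}\log\coth(d/2)$ be the Green function of $\HH$. When $B^\alpha,B$ are real numbers, the potential $V=B^\alpha\del_\alpha u$, respectively $V=Bu$, solves $\Box V=\del_\alpha F^\alpha(v,\del v)$ with $F^\alpha=B^\alpha Q$, respectively $F^\alpha=BQ^\alpha$.

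\begin{theorem}\label{thm-scat}
In Theorem \ref{thm-main}, suppose that $B^\alpha,B$ are real numbers. There is a continuous $a_\infty:\HH\to\mathbb C^m$, with $|a_\infty|\le C\vep(s/t)^3$, such that for $t\ge\la x\ra+1$,
\begin{equation}\label{scat}
|sV-\Theta(\omega)|\le C(t-r)^{-1/2},\qquad
\Big|sv-\re\big(a_\infty(\omega)e^{i(s-\frac12\Theta(\omega)\log s)}\big)\Big|\le C\vep s^{-1/2}.
\end{equation}
Here
\begin{equation}\label{Theta}
\Theta(\omega)=\frac1{2\pi}\int_{t=0}\big(\del_tV-F^0(v,\del v)\big)dx+s\,\del_\alpha\int_\HH G(d(\omega,\omega'))\rho_\infty^\alpha(\omega')\,d\omega',
\end{equation}
and $\rho_\infty^\alpha$ is the mean over $\tau\in[0,2\pi]$ of $F^\alpha\big(\re(a_\infty e^{i\tau}),\re(i\theta a_\infty e^{i\tau})\big)$.
\end{theorem}

It is natural to ask whether the remaining derivative can be dropped too. It cannot. Consider
\begin{equation}\label{yukawa}
\Box u=|v|^2,\qquad \Box v+v=uv.
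\end{equation}

\begin{theorem}\label{thm-blow}
Take smooth data for \eqref{yukawa} supported in $\{r\le1\}$, and let $T^*$ be the lifespan of the solution.

(i) If $m\ge2$ and the charge $\Ccal=\int(v_0^1v_1^2-v_0^2v_1^1)dx$ is nonzero, then $T^*<\infty$. If these data are multiplied by a small $\vep>0$, then
$$
c\,\vep^{-2}\le\log T^*\le C\vep^{-2},
$$
with $c,C>0$ independent of $\vep$.

(ii) For any $m\ge1$, if $T^*=\infty$ then
$$
\int_1^\infty\Big(\frac1\tau\int_0^\tau\|v(t)\|_{L^2}^2dt\Big)^2\frac{d\tau}{\tau}<\infty.
$$
\end{theorem}

By (ii), even a real scalar solution of \eqref{yukawa} cannot behave as in \eqref{scat} with $a_\infty\ne0$. We do not decide whether small real scalar solutions blow up, and we do not treat the opposite sign $\Box v+v=-uv$. The index $52$ has not been optimized.

The first system in \eqref{DM} comes from wave maps and was revisited in \cite{DW2}. The second models the Klein-Gordon-Zakharov system, studied in two dimensions in \cite{Dong,DM,DoMa}. The strongest result we know for that system is due to Dong, Guo and Li \cite{DGL}. For small data without compact support they prove \eqref{decay}, uniform Sobolev bounds, and a dichotomy between linear and modified scattering in the energy space. They need less regularity than we do, but their system has two derivatives in the coupling and their wave data are small. Large wave data were treated in three dimensions in \cite{CDLZ}. Sources such as $v^2$ were allowed by Ma \cite{Ma} and by Dong and Wyatt \cite{DW1}, in systems whose Klein-Gordon equation is driven by $\del u\,\del u$ and has no potential term. To our knowledge, global existence for \eqref{example} is new even for small compactly supported data, and so is Theorem \ref{thm-blow}.

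\subsection{Main difficulties and strategy of proof}
For \eqref{DM}, the part of the potential generated by $v$ is a Hessian, which decays almost like $s^{-2}$ inside the cone. For \eqref{main} it is a gradient and decays only like $s^{-1}$. It changes the phase of $v$ by an amount that depends on $\omega$, so one must allow the boosts of $v$ to grow. On the other hand, the energy estimates need the bound $|V|\lesssim s^{-1}$ with no loss. The lossless gradient estimate of \cite{DW1} assumes lossless bounds on boosts of the source.

The main new tool is Proposition \ref{prop-kernel}. It bounds the gradient of the solution of $\Box w=s^{-2}\rho$ in terms of $\rho$ and $s\del_s\rho$ only. The Klein-Gordon equation controls these two quantities without loss, once the oscillating part of the source has been removed. All other errors gain a power of $s$.

The blow-up comes from a different observation. If $\|v\|_{L^2}^2$ stays of size $\mu$, positivity of the fundamental solution forces $\|\nabla u\|_{L^2}^2\gtrsim\mu^2\log t$. The charge keeps $\mu$ from being small. Levine's concavity method \cite{Lev}, used in the manner of Cazenave \cite{Caz}, shows that a long-lived solution cannot have such growth.

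Several other ingredients are borrowed. Hyperboloids and integration along rays come from \cite{Kl,DFX,LM}, normal forms from \cite{Sh}, and ghost weights from \cite{Al}. Primitives of the wave are used in \cite{Ka,DM}. The potential is treated as a change of mass in \cite{DM,DGL}, and the exterior region is solved first in \cite{HS,DGL}. Asymptotics like \eqref{scat} in three dimensions are found in \cite{IP,CL}.

Section \ref{sec-tools} contains the linear estimates. Section \ref{sec-reform} reduces the problem to the interior of the cone. Section \ref{sec-proof} proves Theorems \ref{thm-main} and \ref{thm-scat}, and Section \ref{sec-blow} proves Theorem \ref{thm-blow}.

\section{Technical tools}\label{sec-tools}

\subsection{Notation and calculus on hyperboloids}

\paragraph{Regions and vector fields.}
Greek indices run over $0,1,2$, and $j$ over $1,2$. Put
$$
q=\la x\ra-t+3,\qquad \Dcal=\{t\ge0,\ q\ge1\},\qquad \Kcal=\{q\le2\},\qquad \gamma=t/s,\qquad z=x/s.
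$$
In $\Dcal$ we have $\la t+r\ra\simeq\la x\ra$ and $\la t-r\ra\simeq q$. In $\Kcal$ we have
$$
s\ge\max(2,\gamma),\qquad t-r\simeq s/\gamma,\qquad s^2\simeq\la t+r\ra\la t-r\ra.
$$
The set $\Dcal$ contains the causal past, within $\{t\ge0\}$, of each of its points, and $\Kcal$ contains the causal future of each of its points. The sets $\Kcal\cap\{s\le s_1\}$ are compact.

Let $L_j=x^j\del_t+t\del_j$, $\Omega=x^1\del_2-x^2\del_1$ and $S=t\del_t+x^j\del_j$. With $Z$ ranging over $\del_\alpha,L_j,\Omega$, put
$$
|h|_k=\sum_{|I|\le k}|Z^Ih|,\qquad [h]_k=\sum_{|J|\le k}|L^Jh|.
$$
The $Z$ commute with $\Box$, and $[Z,\del_\alpha]$ is a constant combination of the $\del_\beta$. Also $\Box S=(S+2)\Box$. Substituting $\del_j=t^{-1}L_j-(x^j/t)\del_t$ gives
\begin{equation}\label{boxid}
\Box h=(1-r^2/t^2)\del_t^2h-t^{-1}L_j\del_jh+t^{-2}x^jL_j\del_th.
\end{equation}

\paragraph{Hyperbolic coordinates.}
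In the coordinates $(s,z)$ we have $\omega=(\gamma,z)$, $\gamma=\la z\ra$, $d\omega=dz/\gamma$, $L_j=\gamma\del_{z^j}$ and $S=s\del_s$. We write $h_s=\del_sh$, and $\nabla_\HH,\Delta_\HH$ for the gradient and Laplacian of $\HH$. The $L_j$ commute with $\del_s$ and $\Delta_\HH$. Moreover $|\nabla_\HH h|\le[h]_1$ and $[\Delta_\HH h]_k\lesssim[h]_{k+2}$, and
\begin{equation}\label{polar}
s^2\Box h=\del_s(s^2h_s)-\Delta_\HH h,\qquad \del_\alpha=\theta_\alpha\del_s+s^{-1}Y_\alpha .
\end{equation}
Here $Y_0=-z^jL_j$ and $Y_j=\gamma^{-1}(L_j+z^jz^{j'}L_{j'})$ are tangent to $\HH$ and have length at most $\gamma$. Hence
\begin{equation}\label{grad}
|\del h|\lesssim\gamma s^{-1}(|Sh|+|\nabla_\HH h|),\qquad [\theta]_k\lesssim\gamma,\qquad [Y_\alpha h]_k\lesssim\gamma[h]_{k+1}.
\end{equation}
Since $\del_s=\gamma^{-1}\del_t+(s\gamma)^{-1}z^jL_j$, identity \eqref{boxid} gives the Hessian bound
\begin{equation}\label{hess}
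|\del_s\del h|\lesssim\gamma|\Box h|+s^{-1}[\del h]_1 .
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\HH,d\omega)$ at fixed $s$.

\begin{lemma}\label{lem-calc}
For real $c,c_1,c_2$ and compactly supported smooth $g,h$ on $\HH$,
\begin{align}
\|\gamma^{c+1/2}h\|_\infty&\lesssim\|\gamma^c[h]_2\|_2,\label{sob}\\
[h]_4&\lesssim\gamma^{-5/2}\|\gamma^3h\|_\infty^{5/6}\,\|[h]_{24}\|_\infty^{1/6},\label{interp}\\
\|\gamma^c[gh]_k\|_2&\lesssim\|\gamma^{c-c_1}g\|_\infty\|\gamma^{c_1}[h]_k\|_2+\|\gamma^{c-c_2}h\|_\infty\|\gamma^{c_2}[g]_k\|_2.\label{moser}
\end{align}
\end{lemma}
\begin{proof}
Cover the $z$-plane with bounded overlap by discs $|z-z_0|<\gamma_0/2$, where $\gamma_0=\la z_0\ra$. On such a disc put $z=z_0+\gamma_0\zeta$. Then $\gamma\simeq\gamma_0$, $d\omega\simeq\gamma_0d\zeta$ and $[h]_k\simeq\sum_{|I|\le k}|\del_\zeta^Ih|$. On the disc $|\zeta|<1/2$, apply the embedding $H^2\subset L^\infty$, the inequality $\|h\|_{C^4}\lesssim\|h\|_{C^0}^{5/6}\|h\|_{C^{24}}^{1/6}$, and Moser's product inequality. For the last, square and sum over the discs.
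\end{proof}

\paragraph{Energy estimates.}
Let $h$ be supported in $\Kcal$. The standard energy inequality on hyperboloids \cite{LM}, \cite[Proposition 2.1]{DM}, written with $dx=s^2\gamma\,d\omega$, gives
\begin{equation}\label{energy}
s\|\gamma^{-1/2}\del h(s)\|_2\lesssim\int_2^s\lambda\|\gamma^{1/2}\Box h(\lambda)\|_2\,d\lambda .
\end{equation}
In $\Dcal$ we use the slices $\Sigma_t=\{x:(t,x)\in\Dcal\}$. Let $\kappa\in\{0,1\}$, let $\Box h+\kappa h=F$, and put $e[h]=\frac12(|\del h|^2+\kappa|h|^2)$. For a positive increasing weight $\varpi(q)$,
\begin{equation}\label{ghost}
\frac d{dt}\int_{\Sigma_t}\varpi e[h]\,dx+\frac\kappa2\int_{\Sigma_t}\varpi'|h|^2dx\le\int_{\Sigma_t}\varpi|F||\del_th|\,dx.
\end{equation}
This follows on multiplying by $\varpi\del_th$, because $|\nabla_xq|\le1$ and $\{q=1\}$ is spacelike.

\subsection{Linear estimates on the wave equation}

\begin{lemma}[Localized sources]\label{lem-free}
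Suppose that $|\Box h|\le\la t+r\ra^{-6}$ for $t\ge0$, and $|h|+|\del h|\le\la x\ra^{-6}$ at $t=0$. Then $|h|\lesssim\la t+r\ra^{-1/2}\la t-r\ra^{-1/2}$. In $\Dcal$ we have $|h|\lesssim\la x\ra^{-1/2}q^{-1}$. In $\Kcal$,
$$
\Big|sh-\frac1{2\pi}\Big(\int_{t=0}\del_th\,dx+\iint_{t>0}\Box h\,dxdt\Big)\Big|\lesssim(t-r)^{-1}.
$$
\end{lemma}
\begin{proof}
We use the classical consequence of Poisson's formula that a free wave with data bounded in $C^1\times C^0$ and supported in the unit disc is $O(\la t+r\ra^{-1/2}\la t-r\ra^{-1/2})$; see \cite[Lemma 2.5]{DM}.

Split the data and the source into pieces of bounded diameter, centered at lattice points $(t_0,x_0)$, and put $R=1+t_0+|x_0|$. Each piece has size $O(R^{-6})$. By translation and Duhamel's formula, it contributes $O(R^{-5}\la t+r\ra^{-1/2}\la t-r\ra^{-1/2})$. Since $\sum R^{-4}<\infty$, the first bound follows. Moreover, the pieces with $R\gtrsim\la t-r\ra$ gain a factor $\la t-r\ra^{-1}$.

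For $r\ge t$ only these pieces contribute, which gives the second bound. On a piece with $R\ll t-r$, the fundamental solution equals $(2\pi s)^{-1}(1+O(R/(t-r)))$, and its time derivative is $O(s^{-1}(t-r)^{-1})$. Summing gives the third bound.
\end{proof}

Let $\rho$ be smooth and supported in $\Kcal$, and let $\Gcal\rho$ be the solution of $\Box w=s^{-2}\rho$ with zero data. In Poisson's formula, write the source point as $\lambda\omega'$ and put $d=d(\omega,\omega')$. The volume element is $\lambda^2d\lambda\,d\omega'$. The squared Lorentzian distance to $s\omega$ is $(se^{-d}-\lambda)(se^d-\lambda)$, and the past cone is $\lambda\le se^{-d}$. The substitution $\lambda=se^{-d}\nu$ gives
\begin{equation}\label{kernel}
\Gcal\rho(s,\omega)=\int_\HH\int_0^1k(d,\nu)\,\rho(se^{-d}\nu,\omega')\,d\nu\,d\omega',\qquad
k=\frac{e^{-d}}{2\pi\sqrt{(1-\nu)(1-e^{-2d}\nu)}}.
\end{equation}
We use \eqref{kernel} to define $\Gcal\rho$ also for other functions on $(0,\infty)\times\HH$. Note that $\int_0^1k\,d\nu=G(d)$.

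\begin{proposition}\label{prop-kernel}
(i) Let $\beta\in\{0,1/2\}$. If $\rho$ and $S\rho$ are continuous and $|\rho|+|S\rho|\le s^{-\beta}\gamma^{-3}$, then
$$|\del\Gcal\rho|\lesssim s^{-1}(\gamma/s)^\beta.$$

(ii) If $\rho$ is smooth, supported in $\Kcal$, and $[\rho]_2\le s^{-1/2}\gamma^{-3}$, then
$$|\del\Gcal\rho|\lesssim s^{-1}(\gamma/s)^{1/2}.$$
In both cases the bound at $s=s_1$ uses the hypothesis only for $s\le s_1$.
\end{proposition}
\begin{proof}
We have $k\le|\del_dk|=k/(1-e^{-2d}\nu)$. For $d\le1$ we also have $1-e^{-2d}\nu\simeq1-\nu+d$. Therefore
$$
\int_0^1(k+|\del_dk|)\nu^{-\beta}d\nu\lesssim e^{-d}(1+d^{-1}).
$$
Apply $S$ or $\nabla_\HH$ to \eqref{kernel}. The variable $\omega$ enters only through $d$, and $|\nabla_\HH d|=1$. Thus a derivative either falls on $k$ or replaces $\rho$ by $\pm S\rho$. No derivative falls on $\omega'$. Writing $\gamma'=\gamma(\omega')$, we obtain
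\begin{equation}\label{kb}
|\Gcal\rho|+|S\Gcal\rho|+|\nabla_\HH\Gcal\rho|\lesssim s^{-\beta}\int_\HH e^{-(1-\beta)d}(1+d^{-1})\gamma'^{-3}d\omega'\lesssim s^{-\beta}\gamma^{\beta-1}.
\end{equation}
In the last step we used $e^{-d}\le2\gamma'/\gamma$, which is the triangle inequality with the point $z=0$. We also used $\int\gamma'^{-2}d\omega'<\infty$ and $\int_{d\le1}d^{-1}d\omega'<\infty$. Now \eqref{grad} gives (i).

For (ii), put $w=\Gcal\rho$, so that $L^Jw=\Gcal L^J\rho$. The bound on $|\Gcal\rho|$ in \eqref{kb} does not use $S\rho$. Hence $[w]_2\lesssim(s\gamma)^{-1/2}$. By \eqref{polar}, $|\del_s(s^2w_s)|\lesssim(s\gamma)^{-1/2}$. Integration along the ray gives $|Sw|\lesssim(s\gamma)^{-1/2}$, and \eqref{grad} applies again.
\end{proof}

\section{Reformulation of the systems}\label{sec-reform}

\subsection{The auxiliary system}
Write $Q^\alpha[v]=Q^\alpha(v,\del v)$. We consider
\begin{equation}\label{aux}
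\Box U=\del_\alpha Q^\alpha[v],\qquad \Box v+v=B(U)v,\qquad (U,\del_tU)|_{t=0}=(U_0,U_1).
\end{equation}
Here $U$ and the quadratic forms $Q^\alpha$ take values in $\RR^l$, and $B$ is a linear map into the symmetric $m\times m$ matrices.

\begin{theorem}\label{thm-aux}
For each $M$ there is $\vep_0>0$ such that smooth data with
$$\|(U_0,U_1)\|_{X_{50}}\le M,\qquad \|(v_0,v_1)\|_{X_{50}}\le\vep\le\vep_0$$
give a global solution of \eqref{aux} satisfying \eqref{decay}.
\end{theorem}

System \eqref{mainb} is of the form \eqref{aux}. For \eqref{maina}, solve \eqref{aux} for $U\in\RR^3$, with $\Box U=\del Q[v]$ and with the data that \eqref{maina} assigns to $\del u$. Then solve $\Box u=Q[v]$ with data $(u_0,u_1)$. Linear uniqueness gives $\del u=U$. Thus Theorem \ref{thm-aux} implies Theorem \ref{thm-main}.

From now until the end of Section \ref{sec-proof}, implicit constants may depend on the system and on $M$, but not on $\vep$ or on the bootstrap constants called $A$.

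\subsection{The exterior region}

\begin{proposition}\label{prop-ext}
For small $\vep$, system \eqref{aux} has a smooth solution $(U^*,v^*)$ in $\Dcal$, and $|v^*|_{30}\lesssim\vep\la t+r\ra^{-4}$.
\end{proposition}
\begin{proof}
We omit the stars. By finite speed of propagation it suffices to prove uniform bounds for compactly supported data. Write $U=U^0+\del_\alpha w^\alpha$. Here $\Box w^\alpha=Q^\alpha[v]$ with zero data, and $U^0$ is the free wave with data $(U_0,U_1-Q^0[v]|_{t=0})$. The system for $(w,v)$ is semilinear, so a smooth solution continues as long as $v,\del v,\del w$ remain bounded. Lemma \ref{lem-free} gives $|U^0|_{40}\lesssim\la x\ra^{-1/2}q^{-1}$. Put
$$
X(t)=\|q^4(|v|_{40}+|\del v|_{40})\|_{L^2(\Sigma_t)},\qquad Y(t)=\|q^4|\del w|_{40}\|_{L^2(\Sigma_t)}.
$$
Then $X(0)\lesssim\vep$ and $Y(0)\lesssim\vep^2$. Assume on some time interval that
\begin{equation}\label{extboot}
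X(t)\le A\vep(1+t)^{1/8},\qquad Y(t)\le\vep.
\end{equation}

Sobolev's inequality in $\del_r,\Omega$, on the annulus of unit width just outside the given point, yields $|h|\lesssim\la x\ra^{-1/2}q^{-4}\|q^4|h|_2\|_{L^2(\Sigma_t)}$. For $r\le1$ one uses the ordinary Sobolev inequality on an outward unit cone. In particular $|U|_{38}\lesssim\la x\ra^{-1/2}q^{-1}$.

Next, $|\Box h|\lesssim q\la x\ra^{-1}|h|_2$ in $\Dcal$. This follows from \eqref{boxid} if $t\ge\max(1,r/2)$, and otherwise $q\gtrsim\la x\ra$. Hence the equation $v=-\Box v+B(U)v$ gives
$$
|v|_k\lesssim q\la x\ra^{-1}|v|_{k+2}+\la x\ra^{-1/2}|v|_k,\qquad k\le36.
$$
The last term can be dropped: it is absorbed on the left for large $\la x\ra$, and by the preceding term for bounded $\la x\ra$. Iterating,
\begin{equation}\label{extv}
|v|_{38-2n}\lesssim A\vep(1+t)^{1/8}\la x\ra^{-1/2-n}q^{n-4},\qquad 0\le n\le4.
\end{equation}
In particular $|v|_{36}\lesssim A\vep(1+t)^{-11/8}$. Thus $\|q^4|Q^\alpha[v]|_{40}\|_{L^2(\Sigma_t)}\lesssim A^2\vep^2(1+t)^{-5/4}$. By \eqref{ghost} with $\varpi=q^8$, we get $Y\lesssim A^2\vep^2$.

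For $v$ we use $\varpi=q^8e^{-\Lambda/q}$, which satisfies $\varpi'\ge\Lambda q^{-2}\varpi$. Put $\mathcal X^2=\sum_{|I|\le40}\int_{\Sigma_t}\varpi e[Z^Iv]dx$. We have
$$
|B(U)v|_{40}\lesssim(1+t)^{-1/2}q^{-1}|v|_{40}+A\vep(1+t)^{-11/8}|\del w|_{40}.
$$
In \eqref{ghost}, absorb the factor $q^{-1}|v|_{40}$ into the term containing $\varpi'$, by Cauchy's inequality. This gives
$$
\frac d{dt}\mathcal X^2\le\frac{C}{\Lambda(1+t)}\mathcal X^2+CA\vep^2(1+t)^{-11/8}\mathcal X,
$$
with $C$ independent of $\Lambda$ and $A$. Fix $\Lambda=4C$. Gronwall's inequality gives $X\lesssim(\vep+A\vep^2)(1+t)^{1/8}$. Taking $A$ large and then $\vep$ small improves \eqref{extboot}. Finally, use \eqref{extv} with $n=4$.
\end{proof}

\subsection{Reduction to the interior}
Let $\chi=\chi(q)$ be smooth, equal to $1$ for $q\le4/3$ and to $0$ for $q\ge2$. All $Z^I\chi$ are bounded, since $L_jq=(3-q)x^j/\la x\ra$ and $t\simeq\la x\ra$ where $1\le q\le2$. Put
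$$
f=[\Box,\chi]v^*,\qquad P^\alpha=Q^\alpha[v^*]-Q^\alpha[\chi v^*],
$$
extended by zero outside $\Dcal$. Let $U^e$ solve $\Box U^e=\del_\alpha P^\alpha$ with data $(U_0,U_1)$, and put $V^e=B(U^e)$.

By Proposition \ref{prop-ext}, $|P^\alpha|_{29}\lesssim\vep^2\la t+r\ra^{-8}$. So Lemma \ref{lem-free} applies to $L^JU^e$ for $|J|\le26$, and to $L^JSU^e$ for $|J|\le2$. The function $f$ is supported in $\Kcal$, and there
\begin{equation}\label{given}
|f|_{29}\lesssim\vep t^{-4},\qquad [V^e]_{26}+s[V^e_s]_2\lesssim s^{-1}.
\end{equation}

The interior problem is
\begin{equation}\label{int}
\Box w^\alpha=Q^\alpha[\vt],\qquad \Box\vt+\vt=V\vt+f,\qquad V=V^e+W,\quad W=B(\del_\alpha w^\alpha),
\end{equation}
with zero data. It is semilinear, and its solution is supported in $\Kcal$. If that solution is global, then
\begin{equation}\label{glue}
U=U^e+\del_\alpha w^\alpha,\qquad v=\vt+(1-\chi)v^*
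\end{equation}
is a global solution of \eqref{aux}. To see this, let $\Box w^{*\alpha}=Q^\alpha[\chi v^*]$ in $\Dcal$, with zero data. Linear uniqueness gives $U^e+\del_\alpha w^{*\alpha}=U^*$. Hence $(w^*,\chi v^*)$ solves \eqref{int} in $\Dcal$, and so equals $(w,\vt)$ there. Thus $(U,v)=(U^*,v^*)$ in $\Dcal$. For $q<4/3$ we have $f=0$, $P^\alpha=0$ and $v=\vt$, so \eqref{aux} holds there as well.

\section{Proof of Theorems \ref{thm-aux} and \ref{thm-scat}}\label{sec-proof}

\subsection{Bootstrap assumption and direct bounds}
Put $\phi=s\vt$ and $a=(\phi-i\phi_s)e^{-is}$. Then $\phi=\re(ae^{is})$, $\phi_s=\re(iae^{is})$ and $[a]_k\simeq[\phi]_k+[\phi_s]_k$. By \eqref{polar},
\begin{equation}\label{ode}
\phi_{ss}+\phi=V\phi+g,\qquad a_s=-ie^{-is}(V\phi+g),\qquad g=s^{-2}\Delta_\HH\phi+sf.
\end{equation}
Define
$$
\Ecal_k(s)=\sum_{|J|\le k}\big\|(L^J\phi,\ L^J\phi_s,\ s^{-1}\nabla_\HH L^J\phi)\big\|_2,\qquad \Ecal_{-1}=0.
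$$
Fix $\delta=1/10$. Let $A\ge1$ and $A^3\vep\le1$, and assume for $2\le s\le s_1$ that
\begin{equation}\label{boot}
\Ecal_{26}\le A\vep s^\delta,\qquad |a|\le A\vep\gamma^{-3},\qquad |\del w|\le\vep s^{-1}.
\end{equation}
These quantities vanish at $s=2$. All pointwise estimates below are made in $\Kcal$, where $s\ge\gamma$.

By \eqref{sob} and \eqref{interp},
\begin{equation}\label{a4}
[a]_4\lesssim(A\vep)^{5/6}\Ecal_{26}^{1/6}\gamma^{-5/2}\lesssim A\vep s^\delta\gamma^{-5/2}.
\end{equation}
Since $\del_s=\omega^\alpha\del_\alpha$, it follows from \eqref{given} that
\begin{equation}\label{g}
[g]_2+[g_s]_2\lesssim s^{-2}[a]_4+\vep s^{-3}\gamma^{-3}\lesssim A\vep s^{-2+\delta}\gamma^{-5/2}.
\end{equation}

Put $\Psi=s(\vt,\del\vt)$, so that $s^2\Box w^\alpha=Q^\alpha(\Psi)$. By \eqref{polar},
\begin{equation}\label{Psi}
\Psi=\re(\ab e^{is})+\Psi',\qquad \ab=(a,i\theta a),\qquad \Psi'=\big(0,s^{-1}(Y_\alpha\phi-\theta_\alpha\phi)\big).
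\end{equation}
From \eqref{grad}, \eqref{boot} and \eqref{a4} we obtain
\begin{equation}\label{Psib}
[\Psi]_2+s[\Psi']_2\lesssim A\vep s^\delta\gamma^{-3/2},\qquad |\Psi|\lesssim A\vep\gamma^{-2},\qquad \|\gamma^{-1}[\Psi]_{26}\|_2\lesssim\Ecal_{26}.
\end{equation}
For the last bound, first commute $L^J$ with $\del$, then apply \eqref{grad} to $L^J\vt$.

\subsection{Bounds on the wave component}
By \eqref{moser} and \eqref{Psib},
$$
\|\gamma^{1/2}[Q^\alpha(\Psi)]_{26}\|_2\lesssim\|\gamma^{3/2}\Psi\|_\infty\|\gamma^{-1}[\Psi]_{26}\|_2\lesssim A^2\vep^2s^\delta.
$$
Apply \eqref{energy} to $L^Jw$, and then \eqref{sob}:
\begin{equation}\label{wen}
\|\gamma^{-1/2}[\del w]_{26}\|_2+\|[\del w]_{24}\|_\infty\lesssim A^2\vep^2s^{-1+\delta}.
\end{equation}
Then \eqref{hess}, applied to $L^Jw$ with $|J|\le2$, gives $[\del_s\del w]_2\lesssim A^2\vep^2s^{-2+2\delta}$.

The potential $V^e$ need not be small, so we cut it off. By \eqref{given}, there is a smooth $\eta(s)\in[0,1]$, depending only on $M$ and the system, equal to $1$ for large $s$, such that $|\eta V^e|\le1/2$ in operator norm. Put $V^\flat=\eta V^e+W$. For small $\vep$ we have $|V^\flat|\le1$, and
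\begin{equation}\label{V}
|V|\lesssim s^{-1},\qquad [V]_2\lesssim s^{-1+\delta},\qquad [V_s]_2\lesssim s^{-2+2\delta},\qquad |V-V^\flat|\lesssim s^{-2}.
\end{equation}
The first three bounds also hold for $V^\flat$. Inserting \eqref{a4}, \eqref{g} and \eqref{V} in \eqref{ode}, we find
\begin{equation}\label{as}
[a_s]_2+[a_{ss}]_2\lesssim A\vep s^{-1+2\delta}\gamma^{-5/2}.
\end{equation}

\subsection{Normal form for the Klein-Gordon component}
Define
$$
a^\flat=a-\tfrac14e^{-2is}V^\flat\bar a.
$$
Then
\begin{equation}\label{aflat}
|a^\flat|\simeq|a|,\qquad |a-a^\flat|\lesssim s^{-1}|a|,\qquad [a-a^\flat]_2\lesssim A\vep s^{-1+2\delta}\gamma^{-5/2}.
\end{equation}
By \eqref{ode}, $a_s=-\frac i2V(a+e^{-2is}\bar a)-ie^{-is}g$. Hence
$$
a^\flat_s=-\tfrac i2Va-\tfrac i2e^{-2is}(V-V^\flat)\bar a-ie^{-is}g-\tfrac14e^{-2is}(V^\flat_s\bar a+V^\flat\bar a_s).
$$
Using \eqref{V} and $|a_s|\lesssim s^{-1}|a|+|g|$, we can write this as
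\begin{equation}\label{nf}
a^\flat_s=-\tfrac i2V^\flat a^\flat+\Rcal,\qquad |\Rcal|\lesssim s^{-2+2\delta}|a|+|g|\lesssim A\vep s^{-2+2\delta}\gamma^{-5/2}.
\end{equation}

\subsection{Sharp decay of the wave component}
We drop the index $\alpha$ from $w^\alpha$ and $Q^\alpha$. Let $Q\la\cdot,\cdot\ra$ be the symmetric complex bilinear form associated with $Q$. With $\ab^\flat=(a^\flat,i\theta a^\flat)$, put
$$
\rho=\tfrac12Q\la\ab^\flat,\overline{\ab^\flat}\ra,\qquad b=\tfrac12Q\la\ab,\ab\ra,\qquad w^{\rm osc}=-\tfrac14s^{-2}\re(be^{2is}).
$$
We claim that
\begin{equation}\label{split}
w=\Gcal\rho+w^{\rm osc}+\Gcal\rho',\qquad [\rho']_2\lesssim A^2\vep^2s^{-1+3\delta}\gamma^{-3},
\end{equation}
where $\rho'=Q(\Psi)-\rho-s^2\Box w^{\rm osc}$. The identity holds because all the functions involved are supported in $\Kcal$.

For the estimate, note that $Q(\re(\ab e^{is}))=\frac12Q\la\ab,\bar\ab\ra+\re(be^{2is})$. So $\rho'$ is the sum of the three terms
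$$
Q(\Psi)-Q(\Psi-\Psi'),\qquad \tfrac12Q\la\ab,\bar\ab\ra-\rho,\qquad \re(be^{2is})-s^2\Box w^{\rm osc}.
$$
The first obeys the claimed bound by \eqref{Psib}. The second obeys it by \eqref{a4} and \eqref{aflat}. By \eqref{polar}, the quantity $[\,\cdot\,]_2$ of the third is at most
$$
C\big(s^{-1}[b]_2+[b_s]_2+[b_{ss}]_2+s^{-2}[b]_4\big).
$$
By \eqref{a4} and \eqref{as},
$$
[b]_4\lesssim A^2\vep^2s^{2\delta}\gamma^{-3},\qquad [b_s]_2+[b_{ss}]_2\lesssim A^2\vep^2s^{-1+3\delta}\gamma^{-3}.
$$
This proves \eqref{split}.

The bounds on $b$ also give $|\del w^{\rm osc}|\lesssim A^2\vep^2s^{-2+2\delta}$. Since $3\delta\le1/2$, Proposition \ref{prop-kernel}(ii) applies to $\rho'$. Thus
\begin{equation}\label{rem}
|\del(w-\Gcal\rho)|\lesssim A^2\vep^2s^{-1}(\gamma/s)^{1/2}.
\end{equation}
For the main term there is no loss in $s$. By \eqref{boot}, \eqref{V} and \eqref{nf},
$$
|\rho|+|S\rho|\lesssim\gamma^2|a|\,(|a|+s|\Rcal|)\lesssim A^2\vep^2\gamma^{-3}.
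$$
Proposition \ref{prop-kernel}(i) with $\beta=0$, together with \eqref{rem}, gives
\begin{equation}\label{sharp}
|\del w|\lesssim A^2\vep^2s^{-1}.
\end{equation}

\subsection{Improving the energy bounds}
Let $\psi=L^J\phi$ with $|J|=k\le26$. By \eqref{ode},
$$
\psi_{ss}-s^{-2}\Delta_\HH\psi+(1-\eta V^e)\psi=H,\qquad
H=(1-\eta)V^e\psi+[L^J,V^e]\phi+L^J(W\phi)+sL^Jf.
$$
By \eqref{moser}, \eqref{boot}, \eqref{wen} and \eqref{sharp},
$$
\|[W\phi]_{26}\|_2\lesssim\|W\|_\infty\Ecal_{26}+\|\gamma^{1/2}\phi\|_\infty\|\gamma^{-1/2}[W]_{26}\|_2\lesssim A^3\vep^3s^{-1+\delta}\le\vep s^{-1+\delta}.
$$
With \eqref{given}, this gives
$$
\|H\|_2\lesssim s^{-2}\|\psi\|_2+s^{-1}\Ecal_{k-1}+\vep s^{-1+\delta}.
$$
Put
$$
\mathcal N^2=\int_\HH\big(|\psi_s|^2+s^{-2}|\nabla_\HH\psi|^2+\psi\cdot(1-\eta V^e)\psi\big)d\omega .
$$
Then $\mathcal N$ is comparable to the corresponding term of $\Ecal_k$. Since $V^e$ is symmetric,
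$$
\frac d{ds}\mathcal N^2=\int_\HH\big(2\psi_s\cdot H-2s^{-3}|\nabla_\HH\psi|^2-\psi\cdot(\eta V^e)_s\psi\big)d\omega .
$$
As $|(\eta V^e)_s|\lesssim s^{-2}$, we get $\mathcal N'\lesssim s^{-2}\mathcal N+s^{-1}\Ecal_{k-1}+\vep s^{-1+\delta}$. Gronwall's inequality and induction on $k$ yield
\begin{equation}\label{enimp}
\Ecal_{26}\lesssim\vep s^\delta.
\end{equation}

\subsection{Conclusion of the bootstrap argument}
Insert \eqref{enimp} in the first inequalities of \eqref{a4} and \eqref{g}. This gives $|g|\lesssim A^{5/6}\vep s^{-2+\delta}\gamma^{-5/2}$. Since $V^\flat$ is real and symmetric, \eqref{nf} implies
$$
\del_s|a^\flat|\le|\Rcal|\lesssim s^{-2+2\delta}|a^\flat|+A^{5/6}\vep s^{-2+\delta}\gamma^{-5/2}.
$$
On each ray, $a^\flat$ vanishes for $s\le\gamma$. Integrating from $s=\gamma$,
\begin{equation}\label{aimp}
|a|\lesssim A^{5/6}\vep\gamma^{-7/2+\delta}\le A^{5/6}\vep\gamma^{-3}.
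\end{equation}
Take $A$ large and then $\vep_0$ small. Then \eqref{enimp}, \eqref{aimp} and \eqref{sharp} improve each bound in \eqref{boot} by a factor $1/2$. These bounds control $\vt,\del\vt,\del w$, so the solution of \eqref{int} is global.

By \eqref{Psib}, $|\vt|+|\del\vt|\lesssim\vep s^{-1}\gamma^{-2}\le\vep t^{-1}$. Now \eqref{decay} follows from \eqref{glue}, Proposition \ref{prop-ext}, Lemma \ref{lem-free} and \eqref{sharp}. This proves Theorem \ref{thm-aux}. \qed

\subsection{Asymptotic behavior}
We prove Theorem \ref{thm-scat}. The pair $(V,v)$ itself solves \eqref{aux}, with $l=1$, $B(U)=U\,\mathrm{Id}$ and $Q^\alpha=F^\alpha$. We use the preceding estimates for this system, with $A$ now fixed.

Since $V^\flat$ is a real number, the term $-\frac i2V^\flat a^\flat$ in \eqref{nf} makes no contribution to $\rho_s$. Hence
$$
|S\rho|\lesssim s\gamma^2|a||\Rcal|\lesssim\vep^2s^{-1/2}\gamma^{-3}\qquad\text{for all } s>0.
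$$
So $\rho$ converges to a continuous function $\rho_\infty(\omega)$, and $|\rho-\rho_\infty|\lesssim\vep^2s^{-1/2}\gamma^{-3}$. Proposition \ref{prop-kernel}(i) with $\beta=1/2$, and \eqref{rem}, give
$$
s|\del(w-\Gcal\rho_\infty)|\lesssim\vep^2(\gamma/s)^{1/2},\qquad\text{where}\quad \Gcal\rho_\infty=\int_\HH G(d)\rho_\infty(\omega')\,d\omega'.
$$
Also $\iint\del_\alpha P^\alpha dxdt=-\int_{t=0}F^0[v]dx$. By Lemma \ref{lem-free}, $sU^e$ equals the first term of \eqref{Theta} up to $O(\gamma/s)$. This proves the first estimate in \eqref{scat}.

Consequently $|V^\flat-\Theta/s|\lesssim\gamma^{1/2}s^{-3/2}$ in $\Kcal$, and \eqref{nf} gives
$$
\big|\del_s\big(a^\flat e^{\frac i2\Theta\log s}\big)\big|\lesssim\vep s^{-3/2}.
$$
So $a^\flat e^{\frac i2\Theta\log s}$ converges to a continuous $a_\infty$, with error $O(\vep s^{-1/2})$, and $|a_\infty|\lesssim\vep\gamma^{-3}$. The second estimate in \eqref{scat} follows from \eqref{aflat} and $|v-\vt|\lesssim\vep t^{-4}$.

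Finally, $\rho$ is unchanged when $a^\flat$ is multiplied by a phase. Therefore $\rho^\alpha_\infty=\frac12F^\alpha\la\ab_\infty,\overline{\ab_\infty}\ra$ with $\ab_\infty=(a_\infty,i\theta a_\infty)$. This is the mean stated in the theorem. \qed

\subsection{Application to the Klein-Gordon-Zakharov system}
The system $\Box E+E=-nE$, $\Box n=\Delta|E|^2$ is of the form \eqref{mainb}. Theorems \ref{thm-main} and \ref{thm-scat} therefore apply to it, with large data for $n$. Here, as for \eqref{DM}, $F^\alpha$ is a combination of the products $v\cdot\del_\beta v$, whose means vanish. So $\rho_\infty=0$, and $\Theta=-\frac1{2\pi}\int\del_tn(0,x)dx$ is constant. This agrees with the dichotomy of \cite{DGL}.

For \eqref{example} the situation is different. The first term of \eqref{Theta} is $\frac1{2\pi}\int\Delta u_0\,dx=0$, and $\rho^0_\infty=\frac12|a_\infty|^2$. By \eqref{polar} and the divergence theorem, the mean of $\Theta$ over the circle $\{\gamma=\gamma_0\}$ is $\frac1{4\pi}\int_{\gamma\le\gamma_0}|a_\infty|^2d\omega$. So the phase correction depends on $\omega$ whenever $a_\infty\not\equiv0$.

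\section{Proof of Theorem \ref{thm-blow}}\label{sec-blow}
In this section integrals and norms are taken over $\RR^2$ at fixed $t$. The solution is supported in $r\le t+1$, and we may assume that it is not zero. Put
$$
I=\int\tfrac12u^2+|v|^2,\qquad K=\int\tfrac12|\del_tu|^2+|\del_tv|^2,\qquad P=\int\tfrac12|\nabla u|^2+|\nabla v|^2+|v|^2.
$$
The energy $E=\frac12(K+P)-\frac12\int u|v|^2$ is conserved. Differentiation and the Cauchy-Schwarz inequality give
\begin{equation}\label{virial}
I''=2K-2P+3\int u|v|^2=5K+P-6E,\qquad (I')^2\le4IK.
\end{equation}
Put $\Acal=(I+K+P)(0)+|E|$. Implicit constants in this section are absolute.

\subsection{Bounds on long-lived solutions}
\begin{lemma}\label{lem-levine}
If $T^*>5T+4$, then $\int_0^\tau(K+P)dt\lesssim\Acal\tau$ for $1\le\tau\le T$.
\end{lemma}
\begin{proof}
Put $y=(I+\Acal)^{1/2}$ and $\sigma=(12\Acal)^{1/2}$. By \eqref{virial}, $(y')^2\le K$ and
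$$
yy''\ge\tfrac32(y')^2-\tfrac14\sigma^2.
$$
Also $y(0)\le\sigma$ and $y'(0)<\sigma$. Suppose that $y'$ first reaches $\sigma$ at a time $t_0\le T$. Then $y(t_0)\le\sigma(1+t_0)$. For $t\ge t_0$ we have $y'\ge\sigma$ and $yy''\ge\frac54(y')^2$, so $y^{-1/4}$ is concave. Its tangent at $t_0$ vanishes at $t_0+4y(t_0)/\sigma\le5T+4<T^*$. This contradicts $y^{-1/4}>0$.

Hence $y'<\sigma$ on $[0,T]$, and so $I'(\tau)=2yy'\le2\sigma^2(1+\tau)$. Since $|I'(0)|\le\Acal$, integrating \eqref{virial} proves the lemma.
\end{proof}

\subsection{Growth of the wave energy}
Put $\mu(\tau)=\tau^{-1}\int_0^\tau\|v(t)\|_{L^2}^2dt$.

\begin{lemma}\label{lem-rad}
For $8\le t<T^*$,
$$\int_1^{t/8}\mu(\tau)^2\,\frac{d\tau}\tau\lesssim P(t)+\Acal.$$
\end{lemma}
\begin{proof}
Let $h$ be the difference between $u$ and the free wave with the same data. Then $\|\nabla h\|_{L^2}^2\lesssim P(t)+\Acal$, and
$$
h(t,x)=\frac1{2\pi}\iint_{|x-x'|<t-t'}\frac{|v(t',x')|^2\,dx'dt'}{\sqrt{(t-t')^2-|x-x'|^2}}.
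$$
Let $\tau=t-r\in[4,t/2]$. If $t'\le\tau/4$ and $|x'|\le t'+1$, then
$$
0<t-t'-|x-x'|\le\tau+1,\qquad t-t'+|x-x'|\le2t.
$$
The integrand is nonnegative, so keeping only these points gives $h(t,x)\gtrsim(\tau/t)^{1/2}\mu(\tau/4)$. The function $h(t)$ is supported in the disc $r\le t+1$. By Hardy's inequality on that disc,
$$
4\|\nabla h\|_{L^2}^2\ge\int\frac{h^2\,dx}{(t+1-r)^2}\gtrsim\int_4^{t/2}\mu(\tau/4)^2\frac{d\tau}\tau. \qedhere
$$
\end{proof}

\subsection{Conclusion}
Suppose that $T\ge16$ and $T^*>5T+4$. Average Lemma \ref{lem-rad} over $t\in[T/2,T]$ and use Lemma \ref{lem-levine}:
\begin{equation}\label{key}
\int_1^{T/16}\mu(\tau)^2\frac{d\tau}\tau\lesssim\Acal.
\end{equation}
Letting $T\to\infty$ proves (ii).

The charge is conserved, because $v^1$ and $v^2$ solve the same linear equation with a real potential. Thus $|\Ccal|\le\|v\|_{L^2}\|\del_tv\|_{L^2}$ at all times. Average this over $[0,\tau]$ and use the Cauchy-Schwarz inequality and Lemma \ref{lem-levine}. We get $\Ccal^2\lesssim\Acal\mu(\tau)$ for $1\le\tau\le T$. Then \eqref{key} gives $\Ccal^4\log(T/16)\lesssim\Acal^3$. Therefore
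$$
\log T^*\lesssim1+\Acal^3\Ccal^{-4}.
$$
For data multiplied by $\vep\le1$, both $\Acal$ and $|\Ccal|$ are comparable to $\vep^2$, with constants depending on the data. This proves blow-up and the upper bound in (i).

For the lower bound, put $R=t+2$. Poincar\'e's inequality gives $\|u\|_{L^2}\lesssim R\|\nabla u\|_{L^2}$. Split $u=u_{\rm lo}+u_{\rm hi}$ at frequency $1$. Then $\|u_{\rm hi}\|_{L^2}\le\|\nabla u\|_{L^2}$. Treating $|\xi|\le1/R$ and $1/R\le|\xi|\le1$ separately,
$$
\|u_{\rm lo}\|_{L^\infty}\lesssim R^{-1}\|u\|_{L^2}+(\log R)^{1/2}\|\nabla u\|_{L^2}\lesssim(\log R)^{1/2}\|\nabla u\|_{L^2}.
$$
Using $H^1\subset L^4$, we obtain
$$
K+P=2E+\int u|v|^2\le2E+C(\log R)^{1/2}(K+P)^{3/2}.
$$
By continuity, $K+P=O(\vep^2)$ as long as $\vep^2\log R$ is below a small constant. On that interval $(u,v)$ and its time derivative are bounded in $H^1\times L^2$. The nonlinearity of \eqref{yukawa} is locally Lipschitz from $H^1$ to $L^2$, and higher regularity persists, so the smooth solution continues. Hence $\log T^*\ge c\,\vep^{-2}$. \qed

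\end{document}
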